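\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Gd}{\check G}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Few twisted $L$-series determine an abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
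\subjclass[2020]{11G40, 11R37, 11R42, 14K02}
\keywords{$L$-series, abelian varieties, isogenies, induced representations}

\begin{abstract}
By a theorem of Smit, an abelian variety of dimension $d$ over a number field is determined, up to isogeny and isomorphism of the field, by its $L$-series twisted by all Dirichlet characters of a prime order $l>2d$. We prove this for characters of any order $m\ge2$. We also find the exact number of twists of prime order $l$ needed to recognize an abelian variety among those of the same dimension: four for $l=2$, two for $l=3$, and one for $l\ge5$. For $l\geq5$, one character that depends only on the field and on $l$ serves for all abelian varieties of dimension at most $l-2$.
\end{abstract}

\maketitle

\section{Introduction}

The isogeny class of an abelian variety over $\Q$ can be recovered from its $L$-series, by the work of Faltings \cite{Faltings}. Over a larger number field $K$ the $L$-series mixes the Euler factors above each rational prime, and it determines neither the isogeny class nor $K$. Smit \cite{Smit} showed that twisting restores the lost information. Write $\Gd_K[m]$ for the group of Dirichlet characters of $K$ of order dividing $m$. Let $A/K$ and $A'/K'$ be abelian varieties, always assumed non-zero, and let $l>2\dim A$ be prime. Suppose that an isomorphism $\psi\colon\Gd_K[l]\to\Gd_{K'}[l]$ satisfies
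\begin{equation}\label{eq:L}
L(A/K,\chi,s)=L(A'/K',\psi(\chi),s)
\end{equation}
for all $\chi$. Smit's theorem says that $\psi$ then comes from an isomorphism $\sigma\colon K\to K'$ for which $A^\sigma$ and $A'$ are isogenous. He also obtained the isogeny for elliptic curves with $l=2$, and he asked whether finitely many twists, or even one, are enough.

We remove the condition on $l$ and answer this question. For an embedding $\sigma\colon K\to K'$, let $\sigma_*$ be the induced map on characters and $\Res_\sigma$ the Weil restriction along $\sigma$. The symbol $\sim$ denotes isogeny over the ground field. A \emph{self-twist} of $A$ is a character $\varepsilon$ such that twisting by $\varepsilon$ does not change the Galois representation of $A$.

\begin{theoremA}\label{thm:A}
Let $m\ge2$ be an integer, and let $\psi\colon\Gd_K[m]\to\Gd_{K'}[m]$ be a homomorphism that satisfies \eqref{eq:L} for all $\chi$. Then there is an embedding $\sigma\colon K\to K'$ with the following properties.
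\begin{enumerate}
\item We have $A\sim\Res_\sigma A'$.
\item If $\psi$ is bijective, then $\sigma$ is an isomorphism, $A^\sigma\sim A'$, and every $\psi(\chi)/\sigma_*\chi$ is a self-twist of $A'$. If moreover $\gcd(m,2\dim A)=1$, then $\psi=\sigma_*$.
\end{enumerate}
\end{theoremA}

The next result gives the exact number of $L$-series that one needs. Put
\[
\nu(2)=4,\qquad \nu(3)=2,\qquad \nu(l)=1\quad\text{for primes }l\ge5.
\]

\begin{theoremA}\label{thm:B}
For every prime $l$ and every abelian variety $A/K$ there is a set $S\subset\Gd_K[l]$ of $\nu(l)$ characters with the following property. If an abelian variety $A'/K'$ and a homomorphism $\psi\colon\Gd_K[l]\to\Gd_{K'}[l]$ satisfy \eqref{eq:L} for all $\chi\in S$, then $\dim A'$ divides $\dim A$; and if the dimensions are equal, then $A^\sigma\sim A'$ for some isomorphism $\sigma\colon K\to K'$.

The number $\nu(l)$ cannot be lowered, even if $\psi$ is required to be bijective.
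\end{theoremA}

The case $\dim A'<\dim A$ cannot be excluded, because every twisted $L$-series of $\Res_\sigma A'$ is also one of $A'$. It does not arise when we compare two given varieties, as we may call the one of smaller dimension $A$.

The set $S$ depends on $A$ only through its primes of bad reduction. In bounded dimension even this dependence can be removed. We use \emph{generic} characters and groups of characters, meaning that their conjugates over $\Q$ are independent (Definition~\ref{def:generic}). Every number field has generic groups of every rank.

\begin{theoremA}\label{thm:C}
Let $l\ge5$ be prime, let $\chi\in\Gd_K[l]$ be generic, and let $A/K$ have dimension at most $l-2$. Suppose that
\[
L(A/K,\chi,s)=L(A'/K',\chi',s)
\]
for some abelian variety $A'/K'$ and some $\chi'\in\Gd_{K'}[l]$. Then there is a unique embedding $\sigma\colon K\to K'$ with $\chi'=\sigma_*\chi$, and $A\sim\Res_\sigma A'$.

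For every $K$ and every $\chi\in\Gd_K[l]$, this conclusion fails for some $A$ of dimension $l-1$.
\end{theoremA}

\begin{theoremA}\label{thm:D}
Let $l$ be any prime, and let $X\subset\Gd_K[l]$ be a generic group with
\[
\#X\ge[K:\Q]^2\,(2\dim A)^4 .
\]
If a homomorphism $\psi\colon X\to\Gd_{K'}[l]$ satisfies \eqref{eq:L} for all $\chi\in X$, then $A\sim\Res_\sigma A'$ for some embedding $\sigma\colon K\to K'$.

The exponent $4$ is optimal for every $l$ and every $K\ne\Q$.
\end{theoremA}

The closest earlier results on single $L$-series concern number fields alone. Cornelissen, de Smit, Li, Marcolli and Smit \cite[Thm.~10.1]{CdSLMS} characterize a number field by the $L$-series of one character of any given order at least $3$. Pintonello \cite{Pintonello} shows that two characters of order dividing $2$ suffice and that one does not. Solomatin \cite{Solomatin} generalizes the underlying group theory, and Smit \cite{SmitHom} recovers field embeddings from divisibility of Dirichlet $L$-series. Katayama and Yoshikawa \cite{KY} use extraspecial groups to study elliptic curves over different fields with the same untwisted $L$-series. Such groups also appear in our last example.

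We work with induced representations instead of the bijections of primes used in \cite{Smit}. Theorems~\ref{thm:A} and~\ref{thm:D} follow from a counting argument. Theorem~\ref{thm:B} adapts de Smit's idea in \cite{CdSLMS} of forcing an induced representation to have only one monomial structure; generic characters are the ones that give his wreath products. In Theorem~\ref{thm:C} the variety may have bad reduction wherever $\chi$ ramifies, so we replace inertia groups by a Sylow subgroup of $G_\Q$. There we use Minkowski's method for bounding finite matrix groups, a rank argument of the kind familiar from the uniqueness of tensor decompositions, and the vanishing lemma behind Alon's Combinatorial Nullstellensatz.

Section~\ref{sec:prelim} collects notation and standard facts. The positive assertions are proved in Sections~\ref{sec:any} (Theorems~\ref{thm:A} and~\ref{thm:D}), \ref{sec:four} (Theorem~\ref{thm:B}) and~\ref{sec:one} (Theorem~\ref{thm:C}). Section~\ref{sec:sharp} proves the three assertions of optimality.

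One quantitative question remains open: we do not know whether the bound in Theorem~\ref{thm:D} has to depend on $[K:\Q]$.

\section{Preliminaries}\label{sec:prelim}

Number fields are subfields of $\overline\Q$, and $G_K=\Gal(\overline\Q/K)$. We write $N$ for the Galois closure of $K$ over $\Q$, and we put $n=[K:\Q]$, $n'=[K':\Q]$, $d=\dim A$ and $d'=\dim A'$.

Let $\Omega$ and $\Omega'$ be the sets of embeddings of $K$ and $K'$ into $\overline\Q$, and let $\iota\in\Omega$ be the inclusion. The group $G_\Q$ acts transitively on both sets, and $G_\tau$ denotes the stabilizer of $\tau$. The equivariant maps $\Omega'\to\Omega$ are the maps $\tau'\mapsto\tau'\sigma$, for embeddings $\sigma\colon K\to K'$. Given $\sigma$, we often replace $K'$ and the objects over it by conjugates, so that $\sigma$ becomes an inclusion. Then $\sigma_*$ is restriction to $G_{K'}$, and we write $\Ind_\sigma$ for induction from $G_{K'}$ to $G_K$.

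A representation or character $U$ of $G_K$ is transported by $\tau\in\Omega$ to a representation $U_\tau$ of $G_\tau$. We have $\Ind_{G_K}^{G_\Q}U=\bigoplus_{\tau}U_\tau$. We call the summands \emph{blocks}. An element $g\in G_\Q$ maps $U_\tau$ onto $U_{g\tau}$, so
\begin{equation}\label{eq:trace}
\tr\big(g\mid\Ind_{G_K}^{G_\Q}U\big)=\sum_{g\tau=\tau}\tr(g\mid U_\tau).
\end{equation}

\subsection{Dirichlet characters}
Let $\Gd_K$ be the group of continuous homomorphisms $G_K\to\C^\times$, and let $l$ be prime.

\begin{definition}\label{def:generic}
A finite subgroup $X\subset\Gd_K[l]$ with basis $\chi_1,\dots,\chi_r$ is \emph{generic} if the $rn$ characters $\chi_{i,\tau}|_{G_N}$ are linearly independent in the $\F_l$-vector space $\Gd_N[l]$. A character of order $l$ is \emph{generic} if it generates a generic group.
\end{definition}

If $X$ is generic and $\tau\ne\iota$, then $\chi\mapsto\chi_\tau\chi^{-1}$ is an injective map $X\to\Gd_N$.

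\begin{lemma}\label{lem:GW}
Let $p_1,\dots,p_r$ be distinct primes that are congruent to $1$ modulo $l$ and split completely in $K$. There are $\chi_1,\dots,\chi_r\in\Gd_K[l]$ and $t_1,\dots,t_r\in G_N$, with $t_i$ in an inertia group above $p_i$, such that
\[
\chi_{j,\tau}(t_i)\ne1\iff (j,\tau)=(i,\iota).
\]
In particular, the $\chi_i$ generate a generic group of rank $r$.
\end{lemma}

\begin{proof}
The field $\Q_{p_i}$ has a ramified character of order $l$. By the Grunwald--Wang theorem \cite[Ch.~X, Thm.~5]{AT}, characters of order dividing $l$ prescribed at finitely many places come from an element of $\Gd_K[l]$. So we can choose $\chi_i$ ramified at one prime $\mathfrak p_i\mid p_i$ and at no other prime above $p_1\cdots p_r$. Fix a place of $\overline\Q$ above $\mathfrak p_i$, and choose $t_i$ in its inertia group with $\chi_i(t_i)\ne1$. The $n$ embeddings $\tau$ pull this place back to the $n$ different primes above $p_i$, which gives the claim.
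\end{proof}

\subsection{$L$-series of abelian varieties}
Choose an auxiliary prime $q$ and an isomorphism $\overline\Q_q\cong\C$. Put $V_A=\Hom_{\Z_q}(T_qA,\overline\Q_q)$, and abbreviate $V=V_A$ and $V'=V_{A'}$. The series $L(A/K,\chi,s)$ is the $L$-series of $V\otimes\chi$; it does not depend on these choices. By Faltings \cite{Faltings}, $V_A$ is semisimple and determines $A$ up to isogeny. All representations below are therefore semisimple, and are determined by their traces. Put
\[
W(A,\chi)=\Ind_{G_K}^{G_\Q}(V_A\otimes\chi).
\]

\begin{lemma}\label{lem:L}
We have $L(A/K,\chi,s)=L(A'/K',\chi',s)$ if and only if $W(A,\chi)\cong W(A',\chi')$. In that case $nd=n'd'$. If moreover $\chi^l=\chi'^{\,l}=1$, then $W(A,\chi^j)\cong W(A',\chi'^{\,j})$ for $1\le j\le l-1$.
\end{lemma}

\begin{proof}
Induction preserves $L$-series, and an Euler product over $\Q$ determines its factors. By Chebotarev's theorem, the two representations are isomorphic exactly when almost all their Euler factors agree. This condition does not depend on $q$, so using two values of $q$ we see that it implies agreement of all factors. Comparing dimensions gives $nd=n'd'$. For the last claim, apply $\Gal(\Q(\mu_l)/\Q)$ to the unramified Euler factors, noting that the Frobenius polynomials of $A$ and $A'$ have rational coefficients.
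\end{proof}

We use two constructions from \cite{Milne}. The Weil restriction satisfies $V_{\Res_\sigma A'}=\Ind_\sigma V'$. For a representation $\rho\colon G_K\to\GL_r(\Q)$ with open kernel, there is an abelian variety $A\otimes\rho$ over $K$ of dimension $rd$ with $V_{A\otimes\rho}=V_A\otimes\rho$. We call such $\rho$ \emph{rational}. If $E$ is an elliptic curve without complex multiplication, then $V_E$ is irreducible on every open subgroup, so the isogeny class of $E\otimes\rho$ determines $\rho$.

\section{Twists of any order determine an abelian variety}\label{sec:any}

Theorem~\ref{thm:A} and the first assertion of Theorem~\ref{thm:D} are consequences of the following statement.

\begin{theorem}\label{thm:count}
Let $X\subset\Gd_K[l]$ be generic with $\#X\ge n^2(2d)^4$, and let $Y\subset\Gd_K$ be a subgroup containing $X$. Suppose that a homomorphism $\psi\colon Y\to\Gd_{K'}$ satisfies \eqref{eq:L} on $Y$. Then there is an embedding $\sigma\colon K\to K'$ such that
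\[
V\otimes\theta\cong\Ind_\sigma(V'\otimes\psi(\theta))\qquad\text{for all }\theta\in Y.
\]
\end{theorem}

\begin{lemma}\label{lem:count}
Let $U$ and $U'$ be representations of a group $J$. At most $\dim U\cdot\dim U'$ characters $\varepsilon$ of $J$ satisfy $\Hom_J(U,U'\otimes\varepsilon)\ne0$.
\end{lemma}

\begin{proof}
For each such $\varepsilon$, the space of linear maps $U\to U'$ has a non-zero $\varepsilon^{-1}$-eigenspace.
\end{proof}

\begin{lemma}\label{lem:X0}
Assume the hypotheses of Theorem~\ref{thm:count}. After replacing $K'$ by a conjugate, we have $K\subset K'$, and $\psi(\chi)=\chi|_{G_{K'}}$ for all $\chi$ in a subgroup $X_0\subset X$ of order at least $4nd^2$.
\end{lemma}

\begin{proof}
For $\tau'\in\Omega'$, let $h_{\tau'}(\chi)$ be the character $\psi(\chi)_{\tau'}\chi^{-1}$ of $G_K\cap G_{\tau'}$. This defines a homomorphism $h_{\tau'}$ on $X$. For each $\chi\in X$, the representation $V\otimes\chi$ of $G_K$ embeds in $W(A',\psi(\chi))$. Its projection to some block $\tau'$ is non-zero, so
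\[
\Hom_{G_K\cap G_{\tau'}}\big(V,V'_{\tau'}\otimes h_{\tau'}(\chi)\big)\ne0 .
\]
By Lemma~\ref{lem:count}, $X$ is covered by at most $4dd'n'=4nd^2$ cosets of the groups $\ker h_{\tau'}$. One of these kernels, say $X_0$, has order at least $\#X/(4nd^2)\ge4nd^2$. Replace $K'$ by the corresponding conjugate. Then $\psi(\chi)=\chi$ on $G_K\cap G_{K'}$ for all $\chi\in X_0$.

Suppose that some $g\in G_{K'}$ has $\tau:=g\iota\ne\iota$. Conjugating by $g$ shows that $\psi(\chi)=\chi_\tau$ on $G_\tau\cap G_{K'}$ for $\chi\in X_0$. Thus the $\#X_0$ different characters $\chi_\tau\chi^{-1}$ of $G_N$ are trivial on $G_N\cap G_{K'}$. This subgroup has index at most $n'\le nd<\#X_0$, a contradiction. Hence $G_{K'}\subset G_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $\sigma$ be the inclusion given by Lemma~\ref{lem:X0}. Fix $\theta\in Y$, and put $U=V\otimes\theta$ and $U'=\Ind_\sigma(V'\otimes\psi(\theta))$. Both have dimension $2d$. For $\chi\in X_0$, equation \eqref{eq:L} for $\theta\chi$ gives
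\begin{equation}\label{eq:UU}
\Ind_{G_K}^{G_\Q}(U\otimes\chi)\cong\Ind_{G_K}^{G_\Q}(U'\otimes\chi).
\end{equation}
For each $\tau\ne\iota$, genericity and Lemma~\ref{lem:count} show that $\Hom_{G_N}(U\otimes\chi,U'_\tau\otimes\chi_\tau)$ is non-zero for at most $4d^2$ characters $\chi\in X_0$. As $\#X_0>4(n-1)d^2$, there is a $\chi$ for which all these spaces vanish. Then \eqref{eq:UU} maps the block $U\otimes\chi$ into the block $U'\otimes\chi$, so $U\cong U'$.
\end{proof}

Taking $Y=X$ and $\theta=1$, we obtain the first assertion of Theorem~\ref{thm:D}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $l$ be a prime divisor of $m$. By Lemma~\ref{lem:GW}, Theorem~\ref{thm:count} applies to $Y=\Gd_K[m]$, and $\theta=1$ gives $A\sim\Res_\sigma A'$. If $\psi$ is bijective, then the same argument for $\psi^{-1}$ embeds $K'$ in $K$, so $\sigma$ is an isomorphism. Then $V_{A^\sigma}\cong V'$, and $V'\otimes\sigma_*\chi\cong V'\otimes\psi(\chi)$ for every $\chi$. Taking determinants shows that the order of $\psi(\chi)/\sigma_*\chi$ divides $2d$ as well as $m$.
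\end{proof}

\begin{remark}
If $A^\sigma\sim A'$, then the product of $\sigma_*$ with any homomorphism into the group of self-twists of $A'$ satisfies \eqref{eq:L}. So Theorem~\ref{thm:A} describes exactly which isomorphisms $\psi$ occur.
\end{remark}

\section{At most four twists are needed}\label{sec:four}

We prove the first assertion of Theorem~\ref{thm:B} by recognizing one block of $W(A,\chi)$ as an eigenspace.

\begin{definition}
An element $t\in G_\Q$ is a \emph{reflection} for $(A,\chi)$ if it acts trivially on $W(A,1)$, if $\chi(t)\ne1$, and if $\chi_\tau(t)=1$ for all $\tau\ne\iota$.
\end{definition}

\begin{proposition}\label{prop:refl}
Let $\chi\in\Gd_K[l]$ and $\chi'\in\Gd_{K'}[l]$ satisfy $W(A,\chi)\cong W(A',\chi')$. Let $t$ be a reflection for $(A,\chi)$ that acts trivially on $W(A',1)$.
\begin{enumerate}
\item There is a unique embedding $\sigma\colon K\to K'$ such that $\tau'\sigma=\iota$ holds exactly when $\chi'_{\tau'}(t)\ne1$. It does not depend on the choice of $t$.
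\item We have $V\otimes\chi\cong\Ind_\sigma(V'\otimes\chi')$, and hence $d=[K':\sigma K]\,d'$.
\item If $l$ is odd and $\sigma$ is an isomorphism, then $A^\sigma\sim A'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify the two representations by a fixed isomorphism. The image of $t-1$ is the block $V\otimes\chi$ of $W(A,\chi)$. On the block $\tau'$ of $W(A',\chi')$, the element $t$ acts as the scalar $\chi'_{\tau'}(t)$. Hence
\[
V\otimes\chi=\bigoplus_{\chi'_{\tau'}(t)\ne1}V'_{\tau'}\otimes\chi'_{\tau'} .
\]
In particular the index set does not depend on $t$. Translating by $G_\Q$, we see that every block of $W(A,\chi)$ is a sum of blocks of $W(A',\chi')$. Inclusion of blocks thus defines an equivariant map $\Omega'\to\Omega$, that is, an embedding $\sigma$. Its fibre over $\iota$ is the index set above. This fibre determines $\sigma$, and $G_K$ permutes it transitively. This proves (1) and (2).

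For (3), identify $K'$ with $K$, so that $V\cong V'\otimes\varepsilon$ with $\varepsilon^l=1$. Let $g$ be a Frobenius element at an unramified prime. Its traces on $V$ and $V'$ are rational, so either both vanish or $\varepsilon(g)$ is rational. In the latter case $\varepsilon(g)=1$, since $l$ is odd. The traces agree in both cases, and $V\cong V'$.
\end{proof}

\begin{lemma}\label{lem:auto}
Let $l\ge5$, and let $\chi,\chi'$ be as in Proposition~\ref{prop:refl}. Then every reflection $t$ for $(A,\chi)$ acts trivially on $W(A',1)$.
\end{lemma}

\begin{proof}
Put $\omega=\chi(t)$. By Lemma~\ref{lem:L}, for $j=1,2,3$ the action of $t$ on $W(A',\chi'^{\,j})$ is diagonalizable with eigenvalues in $\{1,\omega^j\}$. If $t$ permuted $e>1$ blocks cyclically, its set of eigenvalues on their sum would be stable under multiplication by $\mu_e$. This is impossible, as $\omega\ne-1$. So $t$ fixes every $\tau'$ and is diagonalizable on $V'_{\tau'}$.

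Let $\alpha$ be an eigenvalue of $t$ on $V'_{\tau'}$, and put $u=\chi'_{\tau'}(t)$. Then $\alpha u^j\in\{1,\omega^j\}$ for $j=1,2,3$. Hence, for $v=u$ or for $v=u/\omega$, we have $\alpha v^j=1$ for two values of $j$. Since $v^l=1$, this forces $v=1$ and $\alpha=1$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:GW} to two primes $p_1,p_2\ne q$ above which $A$ has good reduction. Then $t_i$ is a reflection for $(A,\chi_i)$. Put $\chi_3=\chi_1\chi_2$ and
\[
S=\begin{cases}
\{\chi_1\}&\text{if }l\ge5,\\
\{1,\chi_1\}&\text{if }l=3,\\
\{1,\chi_1,\chi_2,\chi_3\}&\text{if }l=2.
\end{cases}
\]
The element $t_1$ acts trivially on $W(A',1)$: use Lemma~\ref{lem:auto} if $l\ge5$, and $W(A,1)\cong W(A',1)$ otherwise. Proposition~\ref{prop:refl} gives $d'\mid d$ and settles the case of odd $l$.

Now let $l=2$ and $d'=d$. Both $t_1$ and $t_2$ act trivially on $W(A',1)$, and both are reflections for $(A,\chi_3)$. Proposition~\ref{prop:refl} attaches an isomorphism $\sigma_i$ to each pair $(\chi_i,\psi(\chi_i))$. Since $t_1$ acts trivially on $W(A,\chi_2)\cong W(A',\psi(\chi_2))$, we have $\psi(\chi_2)_{\tau'}(t_1)=1$ for all $\tau'$. Hence $\psi(\chi_1)_{\tau'}(t_1)=\psi(\chi_3)_{\tau'}(t_1)$, and $\sigma_1=\sigma_3$. Using $t_2$ we find $\sigma_2=\sigma_3$.

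Identify $K'$ with $K$ by this isomorphism, and put $\varepsilon_i=\psi(\chi_i)/\chi_i$. Then
\[
V\cong V'\otimes\varepsilon_1\cong V'\otimes\varepsilon_2\cong V'\otimes\varepsilon_1\varepsilon_2 .
\]
The last isomorphism gives $V'\cong V'\otimes\varepsilon_1$, so $V'\cong V$.
\end{proof}

The same argument shows that the map $\psi$ can be dispensed with.

\begin{corollary}
Suppose that the sets $\{L(A/K,\chi,s):\chi\in\Gd_K[l]\}$ and $\{L(A'/K',\chi',s):\chi'\in\Gd_{K'}[l]\}$ are equal. Then, for some isomorphism $\sigma\colon K\to K'$, the variety $A^\sigma$ is isogenous to $A'$ if $l$ is odd, and to a quadratic twist of $A'$ if $l=2$.
\end{corollary}

\begin{proof}
By symmetry we may assume $d\le d'$. Use Lemma~\ref{lem:GW} with a prime at which $W(A,1)$ and $W(A',1)$ are both unramified, and apply Proposition~\ref{prop:refl}.
\end{proof}

\section{One character determines all abelian varieties of dimension at most $l-2$}\label{sec:one}

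Throughout this section we assume the hypotheses of the first assertion of Theorem~\ref{thm:C}. If $d'$ is small, we will construct a reflection. If $d'$ is large, we first recover the field and the character, and then the isogeny class.

Take $q$ to be a primitive root modulo $l^2$. Call $g\in G_\Q$ an \emph{$l$-element} if it lies in a pro-$l$ subgroup. Fix a primitive $l$-th root of unity $\zeta$, and write $\chi_\tau=\zeta^{x_\tau}$ and $\chi'_{\tau'}=\zeta^{y_{\tau'}}$, with homomorphisms $x_\tau$ and $y_{\tau'}$ to $\F_l$. Let $a_\tau$ and $a'_{\tau'}$ be the trace functions of $V_\tau$ and $V'_{\tau'}$. Let $P$ be a Sylow pro-$l$ subgroup of $G_N$. As $\chi$ is generic, the map $x=(x_\tau)\colon P\to\F_l^\Omega$ is surjective.

\begin{lemma}\label{lem:mink}
Let $g$ be an $l$-element.
\begin{enumerate}
\item If $g$ fixes $\tau'$, then $a'_{\tau'}(g)$ is an integer congruent to $2d'$ modulo $l$. If also $2d'<l-1$, then $g$ acts trivially on $V'_{\tau'}$.
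\item If $g$ fixes $\tau$, then either $g$ acts trivially on $V_\tau$ or $a_\tau(g)=2d-l$.
\end{enumerate}
Moreover, $P$ acts on each $V_\tau$ through a group of order at most $l$.
\end{lemma}

\begin{proof}
A pro-$l$ subgroup of $\GL_r(\Z_q)$ embeds in $\GL_r(\F_q)$, so $g$ acts with finite $l$-power order. The cyclotomic polynomials of $l$-power index are irreducible over $\Q_q$. Hence the characteristic polynomial of $g$ is a product of factors of three kinds: degree $1$ and trace $1$; degree $l-1$ and trace $-1$; degree divisible by $l(l-1)$ and trace $0$. This gives (1), and also (2) because $2d<2(l-1)$. The same inequality shows that $l^2$ does not divide $\#\GL_{2d}(\F_q)$.
\end{proof}

\begin{lemma}\label{lem:const}
Let $g$ be an $l$-element, and let $\tau$ and $\tau'$ run over the embeddings fixed by $g$. The integer
\begin{equation}\label{eq:const}
\sum_{x_\tau(g)=z}a_\tau(g)-\sum_{y_{\tau'}(g)=z}a'_{\tau'}(g)
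\end{equation}
does not depend on $z\in\F_l$. Consequently $d\sum_\tau x_\tau(g)^2=d'\sum_{\tau'}y_{\tau'}(g)^2$ in $\F_l$.
\end{lemma}

\begin{proof}
Call this integer $c_z$. By \eqref{eq:trace} we have $\sum_zc_z\zeta^z=0$, so all $c_z$ are equal. Now reduce modulo $l$, multiply by $z^2$ and sum over $z$, using $\sum_zz^2=0$.
\end{proof}

\begin{proposition}\label{prop:small}
If $2d'<l-1$, then there is an embedding $\sigma$ with $\chi'=\sigma_*\chi$ and $A\sim\Res_\sigma A'$.
\end{proposition}

\begin{proof}
Fix $\tau\in\Omega$. Consider the $g\in P$ for which $x_\tau(g)=2$ and all other coordinates of $x(g)$ lie in $\{0,1\}$. They form the preimage of a spanning set of $\F_l^\Omega$, so they generate $P$. The second sum in \eqref{eq:const} is even by Lemma~\ref{lem:mink}. Comparing $z=2$ with $z=3$, we see that $a_\tau(g)$ is even, so $g$ acts trivially on $V_\tau$.

Thus $P$ acts trivially on $W(A,1)$, and therefore contains a reflection for $(A,\chi)$. By Lemma~\ref{lem:auto} and Proposition~\ref{prop:refl} there is an embedding $\sigma$, which we take to be an inclusion, such that $V\cong\Ind_\sigma(V'\otimes\varepsilon)$ with $\varepsilon=\chi'/\sigma_*\chi$.

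Suppose $\varepsilon\ne1$, and choose an $l$-element $g\in G_{K'}$ with $\varepsilon(g)\ne1$. The integer $\tr(g\mid V)$ is $2d'$ times a sum of at most $[K':K]\le l-2$ elements of $\mu_l$, not all equal to $1$. Such a sum can be rational only if it involves all $l-1$ primitive roots. Hence $\varepsilon=1$.
\end{proof}

For the other case, let $\Delta\subset\Omega'$ be the set of points fixed by $P$, and put $y=(y_{\tau'})_{\tau'\in\Delta}\colon P\to\F_l^\Delta$. Let $R$ be the normalizer of $P$ in $G_\Q$. Conjugation by $R$ permutes the $x_\tau|_P$ and the $y_{\tau'}|_P$ according to its action on the indices.

\begin{lemma}\label{lem:Delta}
The group $R$ is transitive on $\Omega$ and on $\Delta$. For $g\in P$, the element
\begin{equation}\label{eq:modl}
d\cdot\#\{\tau\in\Omega:x_\tau(g)=z\}-d'\cdot\#\{\tau'\in\Delta:y_{\tau'}(g)=z\}
\end{equation}
of $\F_l$ does not depend on $z$. For $r\in\{2,3\}$ and $g_1,\dots,g_r\in P$ we have
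\begin{equation}\label{eq:moments}
d\sum_{\tau\in\Omega}x_\tau(g_1)\cdots x_\tau(g_r)=d'\sum_{\tau'\in\Delta}y_{\tau'}(g_1)\cdots y_{\tau'}(g_r).
\end{equation}
\end{lemma}

\begin{proof}
The Frattini argument gives $G_\Q=G_NR$, so $R$ is transitive on $\Omega$. If $\tau'$ and $g\tau'$ lie in $\Delta$, then $P$ and $g^{-1}Pg$ are Sylow subgroups of $G_N\cap G_{\tau'}$. So $gh\in R$ for some $h\in G_{\tau'}$, and $gh\tau'=g\tau'$.

By Lemma~\ref{lem:mink}, a commutator $c$ of elements of $P$ acts trivially on $W(A,\chi^j)\cong W(A',\chi'^{\,j})$ for $j=1,2$. Hence $c$ fixes every $\tau'\in\Omega'$, and comparing the two values of $j$ gives $y_{\tau'}(c)=0$. It follows that for $g\in P$ the set $\{\tau'\in\Omega':g\tau'=\tau',\ y_{\tau'}(g)=z\}$ is stable under $P$. Modulo $l$, its size equals that of its intersection with $\Delta$. So \eqref{eq:const} reduces to twice \eqref{eq:modl}.

Finally, $\sum_zz^r=0$ for $r=2,3$, because $l\ge5$. Multiplying \eqref{eq:modl} by $z^r$ and summing gives \eqref{eq:moments} when all $g_i$ are equal. Both sides of \eqref{eq:moments} are symmetric multilinear forms, so polarization gives the general case.
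\end{proof}

\begin{proposition}\label{prop:large}
If $2d'\ge l-1$, then $d'=d$ and there is an isomorphism $\sigma\colon K\to K'$ with $\chi'=\sigma_*\chi$.
\end{proposition}

\begin{proof}
Put $k=\#\Delta$. For $r=2$ the left side of \eqref{eq:moments} is a bilinear form of rank $n$. Hence $l\nmid d'$, and there is a set $B\subset\Delta$ of size $n$ such that the $y_{\tau'}|_P$ with $\tau'\in B$ are linearly independent. In particular
\begin{equation}\label{eq:k}
n\le k\le n'=\frac{nd}{d'}\le\frac{2l-4}{l-1}\,n<2n .
\end{equation}

\emph{Step 1: a weight inequality.} Let $\wt$ denote the number of non-zero coordinates. We claim that
\begin{equation}\label{eq:wt}
\wt x(g)\ge\frac{2n-k}{k}\,\wt y(g)\qquad\text{for all }g\in P.
\end{equation}
Let $Z\subset\Delta$ be the support of $y(g)$. As $R$ is transitive on $\Delta$, averaging shows that some $R$-translate of $B$ meets $Z$ in at least $(n/k)\#Z$ points. So the projection of $y(P)$ to $\F_l^Z$ has codimension at most $(1-n/k)\#Z$. The diagonal bilinear form on $\F_l^Z$ with coefficients $y_{\tau'}(g)$ is non-degenerate, and restriction to a subspace lowers its rank by at most twice the codimension. Hence the right side of \eqref{eq:moments}, with $r=3$ and $g_3=g$, is a bilinear form of rank at least $(2n/k-1)\#Z$. The left side has rank $\wt x(g)$. This proves \eqref{eq:wt}.

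\emph{Step 2: the field.} By \eqref{eq:wt}, $y$ vanishes on $\ker x$. So $y=Mx$ for a unique $\Delta\times\Omega$ matrix $M$ over $\F_l$. This matrix is $R$-invariant, so its rows are permutations of one another. By \eqref{eq:wt} and \eqref{eq:k}, each column has weight at most $k/(2n-k)\le l-2$. Counting the non-zero entries, we find that each row has weight at most
\[
\frac{n}{2n-k}\le\frac{l-1}{2}<l-2 .
\]
Hence some element of $\F_l\setminus\{0,1\}$ does not occur in $M$.

Apply \eqref{eq:modl} to a $g$ for which $x(g)$ is a standard basis vector. It shows that, modulo $l$, all elements of $\F_l\setminus\{0,1\}$ occur equally often in the corresponding column. One of them does not occur, and the column has weight less than $l$, so none of them occurs. Thus $M$ has entries in $\{0,1\}$. By \eqref{eq:moments} with $r=2$, the supports of two different columns meet in a multiple of $l$ points, so they are disjoint. Therefore every row has exactly one non-zero entry.

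The position of this entry defines an $R$-equivariant map $\Delta\to\Omega$. So $n$ divides $k$, and $k=n$ by \eqref{eq:k}. Now $M$ is a permutation matrix, and \eqref{eq:moments} gives $d\equiv d'\pmod l$. Since $d'\le d<l$ by \eqref{eq:k}, we get $d'=d$ and $\Delta=\Omega'$.

The kernel $H$ of the action of $G_\Q$ on $\Omega\sqcup\Omega'$ now satisfies $P\subset H\subset G_N$. The Frattini argument gives $G_\Q=HR$, so our bijection $\Omega'\to\Omega$ is $G_\Q$-equivariant. It comes from an isomorphism $\sigma$, by which we identify $K'$ with $K$. Then $y_\tau=x_\tau$ on $P$ for all $\tau$.

\emph{Step 3: the character.} Let $g$ lie in a Sylow pro-$l$ subgroup of $G_K$ that contains $P$. Lemma~\ref{lem:const}, applied to $gh$ with $h\in P$, gives
\[
\sum_{g\tau=\tau}\big(x_\tau(g)+x_\tau(h)\big)^2=\sum_{g\tau=\tau}\big(y_\tau(g)+x_\tau(h)\big)^2 .
\]
The vector $x(h)$ is arbitrary, so $x_\iota(g)=y_\iota(g)$. Hence $\chi'/\chi$ is trivial on a Sylow pro-$l$ subgroup of $G_K$, and $\chi'=\chi$.
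\end{proof}

It remains to compare two varieties over the same field, twisted by the same character. This requires a bound that is half the obvious one.

\begin{lemma}\label{lem:half}
Let $B$ be an abelian variety of dimension $d<l$ over a number field $F$, and let $U$ be an irreducible representation of $G_F$. Then $U\otimes\xi$ occurs in $V_B$ for at most $d$ characters $\xi\in\Gd_F[l]$.
\end{lemma}

\begin{proof}
We may assume that $U\subset V_B$. A polarization gives a non-degenerate alternating form on $V_B$, on which $G_F$ acts by the inverse cyclotomic character. Suppose that $U\otimes\xi\cong U$ with $\xi\ne1$. Taking determinants gives $l\mid\dim U$, so $\dim U=l$. An irreducible subrepresentation of odd dimension is totally isotropic, so $l\le d$, a contradiction. The $U\otimes\xi$ are therefore pairwise non-isomorphic, which settles the case $\dim U\ge2$.

Let $\dim U=1$. As $V_B$ is Hodge--Tate \cite{Fontaine}, the Hodge--Tate weights of $U^2\xi_1\xi_2$ are even integers. This character is therefore not the inverse cyclotomic character. So the sum of all lines in $V_B$ of the form $U\otimes\xi$ is totally isotropic, and has dimension at most $d$.
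\end{proof}

\begin{proposition}\label{prop:same}
If $K'=K$ and $\chi'=\chi$, then $A\sim A'$.
\end{proposition}

\begin{proof}
Note that $d'=d$. Suppose that $V\not\cong V'$. Among the $g\in G_\Q$ with $a_\tau(g)\ne a'_\tau(g)$ for some $\tau$ fixed by $g$, choose one whose fixed set $\Phi\subset\Omega$ is maximal. Let $\tau_0\in\Phi$ be such an embedding, and let $J$ be the pointwise stabilizer of $\Phi$. For $h\in J$ and $1\le j\le l-1$ we have
\begin{equation}\label{eq:J}
\sum_{\tau\in\Phi}\big(a_\tau(h)-a'_\tau(h)\big)\chi_\tau(h)^j=0 .
\end{equation}
Indeed, if the fixed set of $h$ is $\Phi$, this follows from \eqref{eq:trace} and Lemma~\ref{lem:L}. If it is larger, then every term vanishes by maximality.

Since $J\supset G_N$, the characters $\chi_\tau|_J$ with $\tau\in\Phi$ form a basis of an $\F_l$-vector space $\Xi$. Choose an irreducible representation $U$ of $J$ with different multiplicities in $V_{\tau_0}$ and $V'_{\tau_0}$. For $\xi\in\Xi$, let $f_\tau(\xi)$ be the multiplicity of $U\otimes\xi$ in $V_\tau$ minus that in $V'_\tau$, and put $f=f_{\tau_0}$. Exchanging $A$ and $A'$ if necessary, we have $f(1)>0$. By Lemma~\ref{lem:half}, $f$ is positive at no more than $l-2$ points, and likewise negative. Equation \eqref{eq:J} gives
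\begin{equation}\label{eq:f}
\sum_{\tau\in\Phi}f_\tau(\xi\chi_\tau^{-j})=0\qquad(\xi\in\Xi,\ 1\le j\le l-1).
\end{equation}

On the space of linear forms $\lambda\colon\Xi\to\F_l$, use the coordinates $z_{\tau_0}=\lambda(\chi_{\tau_0})$ and $z_\tau=\lambda(\chi_\tau/\chi_{\tau_0})$ for $\tau\ne\tau_0$. Then $\Pi=\prod_{f(\xi)<0}\lambda(\xi)$ is a non-zero homogeneous polynomial in the $z_\tau$ of degree at most $l-2$. We claim that it does not vanish on the whole grid $\{1,\dots,l-2\}^\Phi$. Put
\[
\beta(T)=\prod_{b=1}^{l-2}(T-b)=\frac{T^{l-1}-1}{T+1}=T^{l-2}-\dots-T^2+T-1 .
\]
For suitable constants $c_\tau$, the polynomial $\Pi-\sum c_\tau\beta(z_\tau)$ has degree less than $l-2$ in each variable. If $\Pi$ vanished on the grid, this polynomial would be zero. But no non-zero combination of the $\beta(z_\tau)$ is homogeneous. The claim follows.

Fix $\lambda$ in the grid with $\Pi(\lambda)\ne0$, and put $\hat f_\tau=\sum_\xi f_\tau(\xi)\zeta^{\lambda(\xi)}$. Multiplying \eqref{eq:f} by $\zeta^{\lambda(\xi)-jz_{\tau_0}}$ and summing over $\xi$, we get
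\[
\hat f_{\tau_0}+\sum_{\tau\ne\tau_0}\hat f_\tau\,\zeta^{jz_\tau}=0\qquad(1\le j\le l-1).
\]
The Vandermonde matrix $(\zeta^{jb})$ with $1\le j\le l-1$ and $0\le b\le l-2$ is invertible, and no $z_\tau$ is zero. Hence $\hat f_{\tau_0}=0$. This means that the integer $\sum_{\lambda(\xi)=z}f(\xi)$ does not depend on $z\in\F_l$. It is positive for $z=0$, since $f(1)>0$ and $\Pi(\lambda)\ne0$. So $f$ is positive at $l$ or more points, a contradiction.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem~\ref{thm:C}]
Propositions~\ref{prop:small}, \ref{prop:large} and~\ref{prop:same} give an embedding $\sigma$ with $\chi'=\sigma_*\chi$ and $A\sim\Res_\sigma A'$. If also $\chi'=\tilde\sigma_*\chi$, then $\chi_\sigma/\chi_{\tilde\sigma}$ is trivial on $G_N\cap G_{K'}$. This subgroup has index at most $[K':\sigma K]\le d<l$ in $G_N$. Hence $\chi_\sigma=\chi_{\tilde\sigma}$ on $G_N$, and genericity gives $\sigma=\tilde\sigma$.
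\end{proof}

\section{The bounds are optimal}\label{sec:sharp}

Let $E/\Q$ be an elliptic curve without complex multiplication. The first two propositions complete the proof of Theorem~\ref{thm:B}, since for $l\ge5$ the empty set clearly does not suffice.

\begin{proposition}\label{prop:three}
There is an abelian fourfold $A$ over $K=\Q(i)$ with the following property. For every $\chi\in\Gd_K[3]$, equation \eqref{eq:L} holds for some fourfold $A'$ over $K'=\Q(\sqrt{-3})$ and some isomorphism $\psi\colon\Gd_K[3]\to\Gd_{K'}[3]$.
\end{proposition}

\begin{proof}
Let $\omega$ be a cubic character of $G_{K'}$ cutting out $K'(\sqrt[3]2)$. Its induction $\rho_0$ to $G_\Q$ is the rational two-dimensional representation of $S_3$. Put $A=(E\otimes\rho_0)_K^2$.

Write $\chi=\chi^+\chi^-$, where $\chi^+$ comes from $\Gd_\Q[3]$ and $\chi^-$ is inverted by $\Gal(K/\Q)$. The induction $\rho$ of $\chi^-$ to $G_\Q$ has image $C_2$ or $S_3$, so it is rational. We have
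\[
W(A,\chi)=V_E^{\oplus2}\otimes\rho_0\otimes\rho\otimes\chi^+ .
\]
If $\chi\ne1$, take $A'=(E\otimes\rho)^2_{K'}$ and $\chi'=\omega\chi^+\ne1$. If $\chi=1$, take $A'=(E\otimes\rho_0\otimes\rho)_{K'}$ and $\chi'=1$, and note that $\rho_0|_{G_{K'}}$ induces $\rho_0^{\oplus2}$. In both cases $W(A',\chi')\cong W(A,\chi)$. The two character groups are $\F_3$-vector spaces of countably infinite dimension, so some isomorphism sends $\chi$ to $\chi'$.
\end{proof}

\begin{proposition}
Over every quadratic field $K$ there is an abelian fourfold $A$ with the following property. For every $S\subset\Gd_K[2]$ with $\#S\le3$, there are a fourfold $A'/K$ and an automorphism $\psi$ of $\Gd_K[2]$ such that \eqref{eq:L} holds on $S$, but $A'$ is not isogenous to a conjugate of $A$.
\end{proposition}

\begin{proof}
Let $c$ generate $\Gal(K/\Q)$, and let $I\subset\Gd_K[2]$ be the group of $c$-invariant characters. Choose $\theta\in\Gd_K[2]\setminus I$, put $\varepsilon=\theta\theta_c$, and choose $\eta\in I\setminus\{1,\varepsilon\}$. Let
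\[
A=E_K\otimes(\theta\oplus\theta\oplus\theta\eta\oplus\theta\eta\varepsilon).
\]
Then $A^c\sim A\otimes\varepsilon$. Since $\theta$ is the only repeated summand, $A\otimes\mu$ is isogenous to $A$ or $A^c$ only for $\mu\in\{1,\varepsilon\}$. The trace of $W(A,\chi)$ vanishes outside $G_K$, and on $G_K$ it is that of $V\otimes(\chi\oplus\varepsilon\chi_c)$. Also, $V\otimes(1\oplus\varepsilon)$ is unchanged by twisting with $\eta$. Hence
\begin{equation}\label{eq:two}
W(A,\varepsilon\chi_c)\cong W(A,\chi)\ \text{ for all }\chi,\qquad W(A,\chi\eta)\cong W(A,\chi)\ \text{ for }\chi\in I.
\end{equation}

It suffices to find $\mu\notin\{1,\varepsilon\}$ and a linear form $\lambda\colon\Gd_K[2]\to\F_2$ with $\lambda(\mu)=0$, such that each $\chi\in S$ satisfies $\lambda(\chi)=1$ or $W(A,\chi\mu)\cong W(A,\chi)$. Indeed, we can then take $A'=A\otimes\mu$ and the involution $\psi(\chi)=\chi\mu^{\lambda(\chi)}$.

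If some $\lambda$ is $0$ on $I$ and $1$ on $S\setminus I$, take $\mu=\eta$. Otherwise an odd number of elements of $S\setminus I$ have their product in $I$. So $S=\{\chi_1,\chi_2,\chi_3\}$ is disjoint from $I$, and $\chi_1\chi_2\chi_3\in I$. There are two cases.
\begin{itemize}
\item If $\chi_1\chi_2\chi_3\ne1$, then $S$ is linearly independent. Take $\mu$ outside the span of $S$ and $\varepsilon$, and take $\lambda$ equal to $1$ on $S$ and $0$ on $\mu$.
\item If $\chi_1\chi_2\chi_3=1$, then the three non-trivial characters $\chi_i\chi_{i,c}$ have product $1$. One of them, say the first, differs from $\varepsilon$. Take $\mu=\varepsilon\chi_1\chi_{1,c}\in I$, and take $\lambda$ equal to $0$ on $I$ and $\chi_1$, and to $1$ on $\chi_2$ and $\chi_3$. The condition for $\chi_1$ holds by \eqref{eq:two}.\qedhere
\end{itemize}
\end{proof}

Next we complete the proof of Theorem~\ref{thm:C}.

\begin{proposition}
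For every $K$ and every prime $l\ge5$ there are $A/K$ of dimension $l-1$ and an elliptic curve $A'/K'$ with the following properties. Every $L(A/K,\chi,s)$ with $\chi\in\Gd_K[l]$ equals some $L(A'/K',\chi',s)$ with $\chi'\in\Gd_{K'}[l]$, but $A\not\sim\Res_\sigma A'$ for every embedding $\sigma$.
\end{proposition}

\begin{proof}
By Shafarevich's theorem \cite[Thm.~9.6.1]{NSW}, the solvable group $\F_l\rtimes\F_l^\times$ is a Galois group over $K$. Let $K'$ be the fixed field of $\F_l$, and let $\omega$ be a non-trivial character of $\F_l$. Its induction $\rho$ to $G_K$ is the non-trivial part of the permutation representation on $\F_l$. So $\rho$ is rational of dimension $l-1$ and has no invariants. Put $A=E_K\otimes\rho$ and $A'=E_{K'}$. Then $W(A,\chi)\cong W(A',\omega\cdot\chi|_{G_{K'}})$. Every $\Res_\sigma A'$ has $E_K$ as an isogeny factor, while $A$ does not.
\end{proof}

\begin{remark}
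Assuming $d'=d$ does not rescue Theorem~\ref{thm:C} in dimension $l-1$. Let $K/\Q$ be cyclic cubic with generator $\gamma$, let $\chi$ be generic, and put $\rho=\bigoplus_{a=1}^{l-1}(\chi_\gamma/\chi)^a$ and $A=E_K\otimes\rho$. Inducing the isomorphism $(\rho\oplus1)\otimes\chi\cong(\rho\oplus1)\otimes\chi_\gamma$ and cancelling gives $W(A,\chi)\cong W(A,\gamma_*\chi)$, although $A^\gamma\not\sim A$. The condition $l\ge5$ is needed too: in the notation of the proof of Proposition~\ref{prop:three}, we have $W(E_K,\chi)\cong W(E\otimes\rho,\chi^+)$, and $E\otimes\rho$ is a variety over $\Q$.
\end{remark}

For Theorem~\ref{thm:D} we need small representations with many self-twists.

\begin{lemma}\label{lem:heis}
Let $F$ be a number field, and let $Z\subset\Gd_F[l]$ be generated by $2k$ elements. There is a non-zero rational representation $\rho$ of $G_F$ of dimension at most $l^{k+3}$ such that $\rho\otimes\xi\cong\rho$ for all $\xi\in Z$.
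\end{lemma}

\begin{proof}
Put $F_1=F(\mu_l)$, and restrict the generators to classes $\alpha_1,\beta_1,\dots,\alpha_k,\beta_k\in H^1(F_1,\F_l)$. Over a number field, every Brauer class killed by $l$ is that of a cyclic algebra of degree $l$ \cite[\S18.6]{Pierce}. So every element of $H^2(F_1,\F_l)$ is a single cup product, and we can choose $\alpha_0,\beta_0$ with $\sum_{i=0}^k\alpha_i\cup\beta_i=0$.

This sum is the obstruction to lifting $(\alpha_i,\beta_i)_i\colon G_{F_1}\to\F_l^{2k+2}$ to the Heisenberg group of order $l^{2k+3}$, so a lift exists. That group has a representation of dimension $l^{k+1}$ over $\Q(\mu_l)$ whose trace vanishes outside the centre. Pull it back to $G_{F_1}$, regard it as a representation over $\Q$, and induce it to $G_F$. The result has dimension at most $(l-1)^2l^{k+1}$, and its trace vanishes outside $\bigcap_{\xi\in Z}\ker\xi$.
\end{proof}

\begin{proposition}
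Let $K\ne\Q$, and let $X\subset\Gd_K[l]$ be any finite subgroup. There are abelian varieties $A/K$ and $A'/N$, and a homomorphism $\psi\colon X\to\Gd_N[l]$ satisfying \eqref{eq:L} on $X$, such that
\[
\dim A\le2l^4\,[N:K]\,(\#X)^{1/4}
\]
and $A\not\sim\Res_\sigma A'$ for every embedding $\sigma\colon K\to N$.
\end{proposition}

\begin{proof}
Let $\#X=l^r$ and $k=\lceil r/4\rceil$. Write $X=X_1\times X_2$ with both factors of rank at most $2k$. Put $\Gamma=\Gal(N/K)$ and choose $\gamma\in\Gal(N/\Q)\setminus\Gamma$. For $i=1,2$, apply Lemma~\ref{lem:heis} over $N$ to the group $\{\chi_\gamma/\chi:\chi\in X_i\}$, and call the result $\rho_i$.

Take primes $\mathfrak P_1,\mathfrak P_2$ of $N$ above two different completely split rational primes. Let $E_i/N$ be an elliptic curve whose $j$-invariant is non-integral exactly at $\mathfrak P_i$. The conjugates $E_i^\delta$, for $i=1,2$ and $\delta\in\Gal(N/\Q)$, have potentially multiplicative reduction at different primes. So they are pairwise non-isogenous over $\overline\Q$. Put $B_i=E_i\otimes\rho_i$ and
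\[
A=\Res_{N/K}\big(B_1\times B_2^{\gamma^{-1}}\big),\qquad A'=B_1\times B_2,\qquad \psi(\chi_1\chi_2)=\chi_{1,\gamma}\,\chi_2\quad(\chi_i\in X_i).
\]
Then $\dim A\le2[N:K]\,l^{k+3}$, which gives the stated bound. For $\chi\in X$, the character $\psi(\chi)/\chi$ is a self-twist of $B_1$, and $\psi(\chi)/\chi_\gamma$ is a self-twist of $B_2$. Hence
\[
W(A,\chi)\cong W(B_1,\chi)\oplus W(B_2,\chi_\gamma)\cong W(A',\psi(\chi)).
\]

Finally, for $i=1,2$ consider the set of $\delta$ for which $E_i^\delta$ is an isogeny factor over $\overline\Q$. For any $\Res_\sigma A'$ these two sets coincide. For $A$ they are $\Gamma$ and $\Gamma\gamma^{-1}$, which are different.
\end{proof}

For fixed $K\ne\Q$ and $l$, a group that serves for all abelian varieties of dimension at most $d$ must therefore have order at least a constant times $d^4$. This completes the proof of Theorem~\ref{thm:D}.

\end{document}
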